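\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}[block]{\large\bfseries}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PE}{\mathcal{P}_E}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
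\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}

\title{Seven-point Sheaves of $G_2$-type and the Multiplication Formula on the Four-punctured Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Collas, Dettweiler, Reiter and Sawin that every seven-point sheaf on an elliptic curve, in any characteristic, has Tannaka group $G_2$. The invariant trilinear form is obtained by pulling back Kontsevich's multiplication formula for rank two local systems on the projective line minus four points.
\end{abstract}

\tableofcontents

\section*{Introduction}
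\addcontentsline{toc}{section}{Introduction}

The group law of an elliptic curve $E$ over an algebraically closed field $k$ defines a \emph{convolution product} of $\ell$-adic complexes,
\[
K_1\ast K_2=R\,\mathrm{sum}_*(K_1\boxtimes K_2).
\]
By work of Katz \cite{KatzEll} and of Kr\"amer and Weissauer \cite{KW}, it makes a certain category $\PE$ of perverse sheaves Tannakian, so that each $K\in\PE$ has a \emph{Tannaka group} $G_K\leq \GL(H^0(E,K))$. Take an irreducible rank two local system $L$ on $\PP^1$ with unipotent singularities at four points $e_1,e_2,e_3,\infty$, and pull it back along the Weierstrass coordinate $x\colon E\to\PP^1$. The resulting object $N\in\PE$ is a \emph{seven-point sheaf} if its singular set has the form $\{0,\pm a_1,\pm a_2,\pm(a_1+a_2)\}$ (see Def.~\ref{def:seven}).

Katz discovered, by means of Frobenius traces, that $G_N=G_2$ for seven-point sheaves coming from Beauville's elliptic surfaces, and he asked for an explanation \cite{KatzEll}. Collas, Dettweiler, Reiter and Sawin then proved that \emph{every seven-point sheaf has Tannaka group $G_2$} (\cite{CDRS}, Thm.~4.2.4). Our purpose is to give a simpler proof of their theorem (Thm.~\ref{thm:main}).

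\bigskip

The difficulty is to show that $N$ is a summand of $N\ast N$. In \cite{CDRS} the monodromy of $N\ast N$ is expressed through elliptic braid groups, the possible $L$ are sorted into four families, and for each family a representation given by $21$ matrices of size $64$ is decomposed with Magma. We construct the embedding $N\to N\ast N$ directly.

Put $f=(x-e_1)(x-e_2)(x-e_3)$. The condition on the seven points says that $E$ has an equation $y(y+h(x))=f(x)$ with $\deg h\leq1$. If a line $y=p(x)$ meets $E$ in points with abscissae $u,v,w$, then
\begin{equation}\tag{$*$}\label{eq:star}
f(x)-(x-u)(x-v)(x-w)=p(x)\,\bigl(p(x)+h(x)\bigr).
\end{equation}
So three points with sum zero single out a root of the quadratic polynomial on the left. That polynomial does not depend on $h$. Its two roots define a double cover $W$ of the space of triples $(u,v,w)$, and this cover is the kernel of a \emph{multiplication formula}: integrating $L_w$ over the fibre of $W$ above $(u,v)$ gives $L_u\otimes L_v$. The formula provides a class in $H^1(W,L_u\otimes L_v\otimes L_w)$, and \emph{the pullback of this class by \eqref{eq:star} is the required embedding}. The argument treats all $L$ and all configurations of the seven points at once.

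\bigskip

The multiplication formula is due to Kontsevich, who stated it for Hecke operators (\cite{Kon}, \S 0.1). Golyshev, Mellit, Rubtsov and van Straten \cite{GMRS} give it for differential equations, and write the kernel through the discriminant of the left side of \eqref{eq:star}. Uit de Bos \cite{UdB} proves the corresponding Hecke property for pure local systems over finite fields. We need the formula for arbitrary $L$ and include a topological proof; its last step, a symmetry argument, has a counterpart in \cite{UdB}, \S 13. The link with elliptic convolution appears to be new. The lifting to characteristic zero and the final identification of the group follow the strategy of \cite{KatzEll} and \cite{CDRS}, and are proved here as well.

\bigskip

Section~\ref{sec:tann} contains two Tannakian lemmas. We prove the multiplication formula in Section~\ref{sec:mult}, carry it over to elliptic curves in Section~\ref{sec:ell}, and deduce the theorem in Section~\ref{sec:seven}.

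\bigskip

\noindent\emph{Convention.} Sheaves have coefficients in $\Lambda=\overline{\mathbb Q}_\ell$, with $\ell$ invertible in $k$. Over $\CC$ we pass freely to the analytic topology, by the comparison theorems. Numbered references to \cite{CDRS} are to the arXiv version.

\section{Convolution and Generic Rank}\label{sec:tann}

\subsection{The Tannakian Setting}
We recall the framework in which the theorem is stated (\cite{KatzEll}, \S 2, and \cite{KW}). Let $\PE$ be the category of semisimple perverse sheaves on $E$ without a nonzero summand that is lisse on all of $E$. Under convolution it is a neutral Tannakian category. Its unit is the skyscraper sheaf $\delta_0$, the dual of $K$ is $K^\vee=[-1]^*DK$, and $K\mapsto H^0(E,K)$ is a fibre functor, with $\dim H^0(E,K)=\chi(K)$. The subcategory generated by $K$ is thus equivalent to the category of representations of a reductive group $G_K\leq\GL(H^0(E,K))$.

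\subsection{Two Lemmas on the Rank}
Let $\rk(K)$ be the generic rank of $\mathcal H^{-1}(K)$. By the rank of a representation of $G_K$ we mean the rank of the corresponding perverse sheaf. The following formula is Katz's; we recall the argument, cf.~\cite{CDRS}, Lem.~1.2.4.

\begin{lem}\label{lem:rank}
For $K_1,K_2\in\PE$ one has $\rk(K_1\ast K_2)=\rk(K_1)\chi(K_2)+\chi(K_1)\rk(K_2)$.
\end{lem}

\begin{proof}
Let $s\in E$ be general and let $K_2'$ be the pullback of $K_2$ by $P\mapsto s-P$. Then $\rk(K_1\ast K_2)=-\chi(E,K_1\otimes K_2')$, and $K_1$, $K_2'$ have disjoint singular sets. As $E$ has genus one, the Grothendieck--Ogg--Shafarevich formula writes each Euler characteristic as a sum of local terms at the singular points. At a singular point of one factor, tensoring with the other factor multiplies the local term by minus the rank of that other factor. Summing gives the formula.
\end{proof}

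\begin{lem}\label{lem:lie}
Let $K\in\PE$ be irreducible and self-dual, with $\chi(K)=7$ and $\rk(K)>0$. Then the identity component $G^\circ$ of $G=G_K$ acts irreducibly on $V=H^0(E,K)$.
\end{lem}

\begin{proof}
By Clifford theory the irreducible constituents of $V|_{G^\circ}$ have the same dimension, which is $7$ or $1$. Suppose it is $1$. Then $G^\circ$ is a torus whose seven weights are stable under negation, so one weight is zero. The subspace $V^{G^\circ}$ is nonzero and $G$-stable, hence equal to $V$, and $G$ is finite. Its regular representation $R$ satisfies $R\otimes R\simeq R^{\oplus|G|}$, so Lem.~\ref{lem:rank} gives $2|G|\rk(R)=|G|\rk(R)$. Thus $\rk(R)=0$, which is impossible since $V$ is a summand of $R$.
\end{proof}

\section{The Multiplication Formula on the Four-punctured Line}\label{sec:mult}

Fix distinct $e_1,e_2,e_3\in k$, and put
\[
f(T)=(T-e_1)(T-e_2)(T-e_3),\qquad \Sigma=\{e_1,e_2,e_3,\infty\},\qquad j\colon U=\PP^1\setminus\Sigma\hookrightarrow\PP^1.
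\]

\subsection{Four-point Local Systems}\label{sub:four}
A \emph{four-point local system} is an irreducible lisse sheaf $L$ of rank two on $U$ whose local monodromy at each point of $\Sigma$ is tame, unipotent and nontrivial. We fix one and write $F=j_*L$. Three properties will be used throughout.
\begin{enumerate}[i)]
\item The sheaf $\det L$ is unramified on $\PP^1$, hence trivial. So there is a symplectic form $\varepsilon\in H^0(U,L\otimes L)$, and $L$ is self-dual.
\item The monodromy group is irreducible and contains a nontrivial unipotent element, so it is Zariski dense in $\SL_2$, and so are its subgroups of finite index. Hence, for a nonconstant map $g\colon C\to\PP^1$ from a smooth projective connected curve, $g^*L$ is irreducible. It has nontrivial unipotent monodromy at each point of $g^{-1}(\Sigma)$, and $g^*F$ is its middle extension.
\item One has $H^*(\PP^1,F)=0$. Indeed $H^0=H^2=0$ by irreducibility, and $\chi(\PP^1,F)=2\cdot2-4=0$.
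\end{enumerate}
In the rest of this section $k=\CC$.

\subsection{A Family of Double Covers}
Consider
\[
q_{u,v,w}(T)=f(T)-(T-u)(T-v)(T-w).
\]
We regard it as a binary quadratic form, so that its roots lie in $\PP^1$, and likewise regard polynomials of degree $\leq 1$ as linear forms. For $(u,v)\in U^2$ the forms $q_{u,v,0}$ and $(T-u)(T-v)$ have no common root, because $f(u)f(v)\neq0$. Hence
\[
\phi_{u,v}\colon\PP^1\to\PP^1,\qquad \phi_{u,v}(t)=\frac{-q_{u,v,0}(t)}{(t-u)(t-v)}=t-\frac{f(t)}{(t-u)(t-v)}
\]
is a family of maps of degree two, and the fibre over $w\in\CC$ consists of the roots of $q_{u,v,w}$.

The fibre over $\infty$ is $\{u,v\}$. The fibre over $e_i$ consists of $e_i$ and the root of $q_{u,v,e_i}(T)/(T-e_i)$. So \emph{the two points above each $e\in\Sigma$ are single-valued functions of $(u,v)$}. They coincide along the curve $u=v$ if $e=\infty$, and along the curve $(u-e)(v-e)=f'(e)$ otherwise. These are four distinct irreducible curves in $U^2$; let $\Omega$ be their complement. The spaces
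\[
\cM_{u,v}=H^1(\PP^1,\phi_{u,v}^*F)
\]
form a local system $\cM$ on $\Omega$, of rank $8-2\cdot2=4$ by ii). Poincar\'e duality and $\varepsilon$ give $\cM$ a nondegenerate bilinear form. It is symmetric, since both $\varepsilon$ and the cup product in degree one are alternating.

\begin{lem}\label{lem:extend}
The local system $\cM$ extends to $U^2$.
\end{lem}

\begin{proof}
Take a point of $U^2$ on exactly one of the four curves, say the one attached to $e\in\Sigma$. Let $\Delta$ be a small disc around $e$. We can choose a ball $Z$ around our point and a closed disc $\DD\subset\PP^1$ such that, for all $z\in Z$, one has $\phi_z(\DD)\subset\Delta$, the two points $t',t''$ above $e$ are interior to $\DD$, and the other six points above $\Sigma$ are distinct. For $z\in Z\cap\Omega$ consider the exact sequence
\[
H^1_c(\PP^1\setminus\DD,\phi_z^*F)\longrightarrow\cM_z\longrightarrow H^1(\DD,\phi_z^*F).
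\]
The first term forms a local system on all of $Z$, so it has no monodromy. On $\Delta$ there is an exact sequence $0\to\Lambda\to F\to j_!\Lambda\to0$, which identifies the last term with $H^1(\DD,\{t',t''\};\Lambda)$. This is a line, and it has no monodromy because $t'$ and $t''$ are single-valued.

Any monodromy operator of $\cM$ on $Z\cap\Omega$ therefore has the form $1+n$, where $n^2=0$ and $n$ has rank at most one. It is orthogonal with inverse $1-n$, so $n$ is skew-adjoint and has even rank. Thus $n=0$. So $\cM$ has trivial monodromy around each of the four curves, and it extends.
\end{proof}

\begin{prop}[Multiplication formula]\label{prop:mult}
One has $\cM\simeq L\boxtimes L$.
\end{prop}

\begin{proof}
Let $U_0\subset U$ be the complement in $\PP^1$ of four small open discs around the points of $\Sigma$; it is a compact deformation retract of $U$. Choose $\rho>0$ such that $\Delta_u=\{w:|w-u|\leq\rho\}$ lies in $U$ for all $u\in U_0$. As $v\to\infty$, the form $v^{-1}q_{u,v,w}$ tends to $(T-u)(T-w)$. Its discriminant, a quadratic polynomial in $w$, therefore tends to $(w-u)^2$, uniformly for $u\in U_0$. Fix $v$ so large that both branch values of $\phi_{u,v}$ are interior to $\Delta_u$ for all $u\in U_0$. In particular $U_0\times\{v\}\subset\Omega$.

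The preimage of $\PP^1\setminus\Delta_u$ under $\phi_{u,v}$ now consists of two copies of this disc, one containing $t=u$ and the other $t=v$. The preimage of $\Delta_u$ is an annulus $A_u$. This gives an exact sequence
\[
H^1_c(\PP^1\setminus\Delta_u,F)^{\oplus2}\longrightarrow\cM_{u,v}\longrightarrow L_u\otimes H^1(A_u,\Lambda)
\]
of local systems in the variable $u\in U_0$. By iii), $H^1_c(\PP^1\setminus\Delta_u,F)\simeq H^0(\Delta_u,F)=L_u$. The line $H^1(A_u,\Lambda)$ is trivialized by the oriented boundary of the first disc. Hence all composition factors of $\cM|_{U\times\{v\}}$ are isomorphic to $L$.

By Lem.~\ref{lem:extend}, $\cM$ is a representation of $\pi_1(U)\times\pi_1(U)$. An irreducible subrepresentation has the form $M_1\boxtimes M_2$ with $M_1,M_2$ irreducible, and we have just shown that $M_1\simeq L$. Since $\phi_{u,v}=\phi_{v,u}$, also $M_2\simeq L$. As $\cM$ has rank four, it equals this subrepresentation.
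\end{proof}

\subsection{A Trilinear Cohomology Class}
Let
\[
W=\{(u,v,w,t)\in U^3\times\PP^1\mid q_{u,v,w}(t)=0\}.
\]
Since $w=\phi_{u,v}(t)$, this is a dense open subset of $U^2\times\PP^1$. Let $\sigma$ be the involution of $W$ exchanging the two roots of $q_{u,v,w}$, and let $\cV$ be the pullback of $L\boxtimes L\boxtimes L$ from $U^3$. The projection to $U^3$ is $\sigma$-invariant, so $\sigma$ acts on $H^1(W,\cV)$.

\begin{cor}\label{cor:xi}
There is a nonzero class $\xi\in H^1(W,\cV)$ with $\sigma^*\xi=-\xi$.
\end{cor}

\begin{proof}
Let $g\colon W\to U^2$ be the projection to $(u,v)$, and let $W_\Omega=g^{-1}(\Omega)$. By ii), $\cV$ has no nonzero section on any fibre of $g$. The Leray spectral sequence of the fibration $W_\Omega\to\Omega$ therefore gives
\[
H^1(W_\Omega,\cV)=H^0\bigl(\Omega,(L\boxtimes L)\otimes R^1g_*w^*L\bigr)\supset H^0\bigl(\Omega,(L\boxtimes L)\otimes\cM\bigr).
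\]
The last space is nonzero by Prop.~\ref{prop:mult} and i). The involution $\sigma$ acts on it by $-1$, because its invariants in $\cM_{u,v}$ are $H^1(\PP^1,F)=0$. Finally, let $D$ be the smooth locus of the divisor $W\setminus W_\Omega$. In the Gysin sequence
\[
0\to H^1(W,\cV)\to H^1(W_\Omega,\cV)\to H^0(D,\cV)
\]
the last term vanishes, since $D$ is a union of fibres of $g$.
\end{proof}

\section{From the Multiplication Formula to Elliptic Convolution}\label{sec:ell}

We keep $f$ and $L$, and consider together all the elliptic curves that will carry a seven-point sheaf built from $L$.

\subsection{A Family of Cubics}\label{sub:family}
Here $k$ is arbitrary. Let $S\subset\mathbb A^2$ be the open set of polynomials $h=h_1x+h_0$ such that $h(e_i)\neq0$ for all $i$ and the projective cubic
\[
E_h\colon\quad y^2+h(x)y=f(x)
\]
is smooth. Its origin is the point at infinity, and $-(x,y)=(x,-y-h(x))$. The points $a_i=(e_i,0)$ have sum zero, and $\ba=x^{-1}(\Sigma)=\{0,\pm a_1,\pm a_2,\pm a_3\}$ has seven elements. Put $N_h=x^*F[1]$ and
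\begin{align*}
B&=\{(h,s)\mid h\in S,\ s\in E_h\setminus(\ba+\ba)\},\\
Y&=\{(h,P,Q)\mid h\in S,\ P,Q\in E_h\setminus\ba,\ P+Q\notin\ba+\ba\}.
\end{align*}
These varieties are smooth and connected. Note that $\ba\subset\ba+\ba$. The fibre of
\[
m\colon Y\to B,\qquad (h,P,Q)\mapsto(h,P+Q)
\]
is $E_h$ with fourteen distinct punctures, namely $P=a$ and $Q=a$ for $a\in\ba$. We write $L(P)$, $L(s)$, etc.\ for the pullbacks of $L$ by $x(P)$, $x(s)$, etc., and set
\[
\cG=L(P)\otimes L(Q),\qquad \cK=\im\bigl(R^1m_!\cG\to R^1m_*\cG\bigr).
\]
On each fibre of $m$, the middle extension of $\cG$ is the restriction of $x^*F\boxtimes x^*F$, since only one factor is singular at each puncture. So the same construction for a single $h$, over $B_h=E_h\setminus(\ba+\ba)$, gives the sheaf
\begin{equation}\label{eq:K}
\cK_h=\mathcal H^{-1}(N_h\ast N_h)|_{B_h}.
\end{equation}

\subsection{Pulling Back the Class}
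Now let $k=\CC$, and let $\iota$ be the involution $(h,P,Q)\mapsto(h,-P,-Q)$ of $Y$.

\begin{lem}\label{lem:mu}
The map $(x(P),x(Q),x(P+Q))\colon Y\to U^3$ lifts to a morphism $\mu\colon Y\to W$ which satisfies $\mu\circ\iota=\sigma\circ\mu$ and is surjective on fundamental groups.
\end{lem}

\begin{proof}
Let $\widetilde W$ be the variety of tuples $(u,v,w,p,\tilde p)$, where $(u,v,w)\in U^3$ and $q_{u,v,w}=p\tilde p$ is a factorization into linear forms. Taking the root of $p$ makes $\widetilde W$ a $\CC^\times$-bundle over $W$.

For $(h,P,Q)\in Y$, none of the collinear points $P$, $Q$, $-P-Q$ is the origin. So the line that cuts them out has an equation $y=p(x)$. Substituting it in the equation of $E_h$ gives $q_{u,v,w}=p\,(p+h)$, where $u,v,w$ are the three abscissae. This defines a morphism $Y\to\widetilde W$. It is an isomorphism onto a dense Zariski open subset, with inverse
\[
h=\tilde p-p,\qquad P=(u,p(u)),\qquad Q=(v,p(v)).
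\]
Let $\mu$ be the composite $Y\to\widetilde W\to W$. Both maps are surjective on fundamental groups. The involution $\iota$ replaces $p$ by $-p-h=-\tilde p$, so it exchanges the two roots.
\end{proof}

\begin{prop}\label{prop:embed}
Over $\CC$ there is an injection $L(s)\hookrightarrow\cK$ of local systems on $B$.
\end{prop}

\begin{proof}
A map that is surjective on fundamental groups is injective on $H^1$. So $\mu^*\xi$ is a nonzero class with coefficients in $\mu^*\cV=\cG\otimes m^*L(s)$, and $\iota$ changes its sign. On a fibre of $m$, the local systems $L(P)$ and $L(Q)$ are irreducible with different singular sets, so $m_*\cG=0$. By the Leray spectral sequence, $\mu^*\xi$ is therefore a nonzero section
\[
\theta\in H^0\bigl(B,R^1m_*\cG\otimes L(s)\bigr),\qquad \iota^*\theta=-\theta.
\]
As $L(s)$ is irreducible and self-dual, $\theta$ is an injection $L(s)\to R^1m_*\cG$.

The subsheaf $\cK$ consists of the classes that vanish on a small circle around each puncture, so it remains to check this condition. We treat the punctures $P=a$; the same argument applies to $Q=a$. Restriction to the circle sends $\theta$ to a section
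\[
\theta_a\in H^0\bigl(B,\cC_a\otimes L(s-a)\otimes L(s)\bigr),
\]
where $\cC_a$ is the local system on $S$ formed by $H^1$ of $x^*L$ on a small circle around $a\in E_h$. It has rank one, since the monodromy on the circle is a single unipotent block. As $B$ is connected, it suffices to show that $\theta_a$ vanishes on $B_h$ for one $h\in S$.

\emph{The case $a=\pm a_i$.} The tangent to $E_h$ at $a_i$ has slope $\lambda=f'(e_i)/h(e_i)$, whence
\[
x(2a)=\lambda^2+\lambda h_1+e_1+e_2+e_3-2e_i .
\]
This is a nonconstant function of $h$, so we can choose $h$ with $2a\notin\ba$. Then $L(s-a)$ is singular at $s=2a$ and $L(s)$ is not. These irreducible self-dual local systems on $B_h$ are thus not isomorphic, and $\theta_a=0$.

\emph{The case $a=0$.} Fix any $h$. By Schur's lemma $\theta_0|_{B_h}=c\otimes x^*\varepsilon$, with $c$ in the line $\cC_{0,h}$. The involution $[-1]$ fixes $x^*\varepsilon$. It also fixes $c$: its invariants in $\cC_{0,h}$ are $H^1$ of $L$ on a small circle around $\infty\in\PP^1$, and this is again a line. So $\theta_0|_{B_h}$ is invariant. It is also anti-invariant, because $\iota$ preserves the puncture $P=0$ and $\iota^*\theta=-\theta$. Hence $\theta_0=0$.
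\end{proof}

\section{The Tannaka Group of a Seven-point Sheaf}\label{sec:seven}

Let $E$ be an elliptic curve over an arbitrary algebraically closed field $k$, with Weierstrass coordinate $x\colon E\to\PP^1$.

\subsection{Seven-point Sheaves and Their Equations}

\begin{defn}\label{def:seven}
Let $a_1,a_2\in E(k)$ be such that $\ba=\{0,\pm a_1,\pm a_2,\pm(a_1+a_2)\}$ has seven elements. A \emph{seven-point sheaf} is a perverse sheaf $N=x^*j_*L[1]$, where $L$ is a four-point local system with singular set $\Sigma=x(\ba)$.
\end{defn}

\begin{rem}
These are the sheaves of \cite{CDRS}, Def.~4.1.1, where they are specified by their monodromy tuples. To compare the two descriptions over $\CC$, take a disc in $\PP^1$ containing $\Sigma$ and no branch value of $x$ except $\infty$. Let $\gamma_1,\dots,\gamma_4$ be standard loops in it around the points of $\Sigma$, with $\gamma_1$ around $\infty$. Giving $L$ amounts to giving their monodromies $A_1,\dots,A_4$, with product $1$. The preimage of the disc is a disc, outside which $x^*L$ is constant. With $c_i=\gamma_1\cdots\gamma_i$, the loops
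\[
c_3\gamma_4c_3^{-1},\quad c_2\gamma_3c_2^{-1},\quad c_1\gamma_2c_1^{-1},\quad \gamma_1^2,\quad\gamma_2,\quad\gamma_3,\quad\gamma_4
\]
lift to standard loops around the points of $\ba$. Their monodromies form the tuple $(A_4,A_3^{A_4},A_2^{A_3A_4},A_1^2,A_2,A_3,A_4)$ of loc.~cit. In positive characteristic \cite{CDRS} also works with the description as a pullback, see the proof of Prop.~4.2.1 there.
\end{rem}

By \S\ref{sub:four}, a seven-point sheaf $N$ is an irreducible object of $\PE$ with $\rk(N)=2$. It is tame and its stalks drop by one at seven points, so $\chi(N)=7$. It is self-dual, because $DN\simeq N\simeq[-1]^*N$.

The points $a_1$, $a_2$ and $a_3=-a_1-a_2$ lie on a line that avoids the origin. Subtracting a linear polynomial in $x$ from $y$, we may assume that this line is $y=0$. The Weierstrass equation then reads $y^2+h(x)y=f(x)$, where $f$ is monic with the distinct roots $e_i=x(a_i)$. Moreover $h(e_i)\neq0$, since $a_i\neq-a_i$. Thus \emph{every seven-point sheaf is one of the sheaves $N_h$ of \S\ref{sub:family}}, in every characteristic.

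\subsection{Identification of $G_2$}
To pass from $\CC$ to $k$ we use two standard facts on tame ramification.
\begin{enumerate}[(a)]
\item Let $k$ have positive characteristic, let $\cO$ be its ring of Witt vectors, and lift the $e_i$ to $\cO$. A tame lisse sheaf on $U_k$ extends to a lisse sheaf on $U_\cO$, whose geometric generic fibre has the same global and local monodromy groups (\cite{SGA1}, Exp.~XIII, \S 2).
\item Let $m\colon Y\to B$ be the complement of finitely many disjoint sections in a smooth proper curve. Assume that $B$ is noetherian, regular and connected, with generic point of characteristic zero and with $\ell$ invertible. For $\cG$ lisse on $Y$, the sheaves $R^im_!\cG$ and $R^im_*\cG$ are lisse and commute with base change (\cite{KatzSE}, \S 4.7; tameness is automatic here).
\end{enumerate}

\begin{prop}\label{prop:summand}
Every seven-point sheaf $N$ is a direct summand of $N\ast N$.
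\end{prop}

\begin{proof}
Write $N=N_h$. Since $N$ is a middle extension and $N\ast N$ is semisimple, it suffices by \eqref{eq:K} to find an injection $L(s)\to\cK_h$ on $B_h$.

Suppose that $k$ has characteristic zero. The algebraic closure $k_0$ of $\mathbb Q(e_1,e_2,e_3)$ in $k$ embeds in $\CC$, and $m\colon Y\to B$ is defined over $k_0$. In characteristic zero, the category of lisse sheaves on a variety does not change under an extension of algebraically closed fields. So $L$ descends to $k_0$, and $\cK$ does too by (b). The injection $L(s)\to\cK$ of Prop.~\ref{prop:embed} then descends from $\CC$ to $k_0$, and so exists over $k$. We restrict it to $B_h$.

In positive characteristic, extend $L$ to $U_\cO$ by (a). The formulas of \S\ref{sub:family} define $m\colon Y_\cO\to B_\cO$, with $B_\cO$ connected and smooth over $\cO$. By (b), $\cK$ is lisse on $B_\cO$ and commutes with base change. The previous case gives an injection $L(s)\to\cK$ on the geometric generic fibre $B_{\bar\eta}$. Now $\pi_1(B_{\bar\eta})\to\pi_1(B_\cO)$ is surjective. Indeed, a connected finite \'etale cover of $B_\cO$ is irreducible and has an $\cO$-point by Hensel's lemma, so its generic fibre is geometrically connected. The injection therefore extends to $B_\cO$, and we restrict it to $B_h$.
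\end{proof}

The following criterion is a variant of \cite{CDRS}, Prop.~4.2.3, from which we take the rank argument excluding $\PGL_2$.

\begin{prop}\label{prop:criterion}
Let $K\in\PE$ be irreducible and self-dual, with $\chi(K)=7$ and $\rk(K)=2$. If $K$ is a summand of $K\ast K$, then $G_K\simeq G_2$.
\end{prop}

\begin{proof}
Put $G=G_K$ and $V=H^0(E,K)$. By Lem.~\ref{lem:lie}, $V$ is an irreducible self-dual representation of $G^\circ$, which is therefore semisimple. A connected semisimple irreducible subgroup of $\GL_7$ is $\SL_7$, $\SO_7$, $G_2$, or $\PGL_2$ acting on binary sextics (\cite{KatzESDE}, Thm.~1.6). Self-duality excludes $\SL_7$. The other three groups have no outer automorphisms, so $G$ is generated by $G^\circ$ and the scalars in $G$. Since $V\subset V\otimes V$, such a scalar $\lambda$ satisfies $\lambda=\lambda^2$. Hence $G=G^\circ$.

The group $\SO_7$ is excluded because the constituents of its tensor square have dimensions $1$, $21$ and $27$. Suppose that $G=\PGL_2$, and let $r_n$ be the rank of its irreducible representation $V_n$ of dimension $n$, so that $r_1=0$. Applied to $V_3\otimes V_3=V_1\oplus V_3\oplus V_5$ and $V_3\otimes V_5=V_3\oplus V_5\oplus V_7$, Lem.~\ref{lem:rank} gives
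\[
6r_3=r_3+r_5,\qquad 5r_3+3r_5=r_3+r_5+r_7.
\]
Thus $2=r_7=14r_3$, which is impossible as $r_3$ is an integer.
\end{proof}

\begin{thm}[Collas--Dettweiler--Reiter--Sawin]\label{thm:main}
For every seven-point sheaf $N$ on an elliptic curve over an algebraically closed field of characteristic different from $\ell$, one has $G_N\simeq G_2$.
\end{thm}

\begin{proof}
We have seen that $N$ is irreducible and self-dual, with $\chi(N)=7$ and $\rk(N)=2$. By Prop.~\ref{prop:summand} it is a summand of $N\ast N$, so Prop.~\ref{prop:criterion} applies.
\end{proof}

\begin{rem}
This suggests an answer to Katz's request for an explanation. The group $G_2$ preserves a single trilinear form on $H^0(E,N)$ up to scalars, and the form corresponds to the embedding $N\to N\ast N$. Over $\CC$ it is therefore the pullback of the class $\xi$, which depends on $L$ alone. The elliptic curve enters through the factorization \eqref{eq:star}, which comes from the collinearity of $a_1$, $a_2$ and $a_3$.
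\end{rem}

\begin{thebibliography}{99}

\bibitem{CDRS} B.~Collas, M.~Dettweiler, S.~Reiter and W.~Sawin, \emph{Monodromy of elliptic curve convolution, seven-point sheaves of $G_2$-type, and motives of Beauville type}, J. Reine Angew. Math. \textbf{784} (2022), 1--26; arXiv:1803.05883.

\bibitem{GMRS} V.~Golyshev, A.~Mellit, V.~Rubtsov and D.~van Straten, \emph{Non-abelian Abel's theorems and quaternionic rotation}, arXiv:2102.09511.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{KatzSE} N.~M.~Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).

\bibitem{KatzESDE} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton Univ. Press, 1990.

\bibitem{KatzEll} N.~M.~Katz, \emph{Elliptic convolution, $G_2$, and elliptic surfaces}, Ast\'erisque \textbf{370} (2015), 197--205.

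\bibitem{Kon} M.~Kontsevich, \emph{Notes on motives in finite characteristic}, in: Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 213--247; arXiv:math/0702206.

\bibitem{KW} T.~Kr\"amer and R.~Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. \textbf{24} (2015), 531--568.

\bibitem{UdB} N.~uit de Bos, \emph{An explicit geometric Langlands correspondence for the projective line minus four points}, arXiv:1906.03240.

\end{thebibliography}

\end{document}
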